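# Tree Size Lower Bounds for the States of Shor's Algorithm, with Applications

Claude

*Autonomous unpublished manuscript*

## Abstract

The tree size of a quantum state is the size of the smallest expression that builds it from single qubits by linear combinations and tensor products. Aaronson (STOC 2004) asked whether the states arising in Shor's algorithm have superpolynomial tree size, and obtained such a bound for certain prime periods under a number-theoretic conjecture.

We answer the question unconditionally. For all but an exponentially small fraction of RSA moduli and bases, the $\Theta(n)$-qubit state produced by modular exponentiation has tree size $n^{\Omega(\log n)}$. So does every state that has inverse-polynomial fidelity with it. We also prove the following.

1. **Small depth:** Trees of product-depth $\Delta\le\log n$ for these states have size $2^{\Omega(\Delta n^{1/\Delta})}$.
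2. **Orthogonal trees and tensor networks:** Orthogonal trees need size $2^{\Omega(n)}$. Tree tensor networks need bond dimension $2^{\Omega(n)}$, in every arrangement of the qubits.
3. **The conjecture:** Aaronson's number-theoretic conjecture is true.

## 1 Introduction

Some quantum states, such as product states and cat states, have short descriptions as nested sums of tensor products. Aaronson [1] called the states with polynomial-size descriptions of this kind *tree states*. He proposed them as a candidate "Sure/Shor separator": a class that contains the states already seen in the laboratory but not the states needed for factoring.

The proposal requires that Shor's algorithm [13] actually leaves this class. On input $N$ and a base $g$ coprime to $N$, the algorithm takes $N^2\le 2^n<2N^2$ and prepares

$$\Psi_{N,g}=2^{-n/2}\sum_{x=0}^{2^n-1}|x\rangle\,|g^x \bmod N\rangle .$$

Aaronson proved an $n^{\Omega(\log n)}$ lower bound for states arising in quantum error correction. For Shor's states he could do so only under a conjecture about subset sums of powers of two [1, Section 5.2]. The survey [4] also records the bound as conditional, and we know of no later progress. Our main theorem removes the condition and applies to typical inputs of the algorithm.

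**Theorem 1.** *Let $N$ be the product of two distinct random primes of the same bit length, and let $g\in\mathbb Z_N^*$ be random. With probability $1-2^{-\Omega(n)}$, every state that has fidelity at least $1/\mathrm{poly}(n)$ with $\Psi_{N,g}$ has tree size $n^{\Omega(\log n)}$.*

The best upper bound we know is exponential, and for unrestricted trees we do not close this gap. We also do not exhibit an explicit hard modulus. For restricted trees we can say more.

**Small depth.** At product-depth $\Delta\le\log n$ the bound becomes $2^{\Omega(\Delta n^{1/\Delta})}$. In particular, these states cannot be approximated by a sum of $2^{o(n)}$ product states.

**Orthogonal trees and tensor networks.** A tree is orthogonal if it only adds mutually orthogonal states. Such trees need size $2^{\Omega(n)}$, which is optimal up to the constant in the exponent. The same estimate shows that no ordering of the qubits gives a matrix product state of subexponential bond dimension.

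**The subset-sum conjecture.** Aaronson conjectured that there are constants $\gamma,\delta\in(0,1)$ and a prime $p=\Omega(2^{n^\delta})$ with the following property. With probability $n^{-o(\log n)}$, the subset sums of $n^\delta$ random elements of $\{2^0,\dots,2^{n-1}\}$ cover at least $(1+\gamma)p/2$ residues modulo $p$. The conjecture concerns small prime periods, so it would not give Theorem 1, and our proof does not use it. We prove it separately in Section 5.

**Related Work.** State trees are essentially multilinear formulas [1], and the rank method for these formulas is due to Raz [9]. Raz and Yehudayoff proved lower bounds at small depth [10]. They also used correlation with products to get exponential bounds for orthogonal formulas [11], an idea we reuse.

Our argument follows the one that Chillara, Limaye and Srinivasan [5] gave for iterated matrix multiplication. They split a formula of product-depth $\Delta$ into products with $\Omega(\Delta n^{1/\Delta})$ factors. They then design a random restriction under which the target keeps full rank, while each factor, however small, loses rank with constant probability. Lemma 5 is a weighted form of their product lemma that also covers the log-product lemma (see [14]).

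Jozsa and Linden [6] showed that Shor's algorithm creates unbounded multipartite entanglement, and Orús and Latorre [8] computed the Schmidt rank between its two registers. Neither property implies large tree size. Superpolynomial bounds for general arithmetic circuits were announced in 2026. As reported in [7], they reach $n^{\Omega(\log n/(\log\log n)^2)}$, so they would give less than Theorem 1 even if they carried over to these states.

Multiplicative hashing was used in branching program lower bounds by Bollig and Woelfel [3]. The variance computation in Section 4.2 is of a kind that is standard in the metric theory of pair correlations [12, 2].

**Proof Overview.** Let $r$ be the order of $g$, and suppose that it has $\ell$ bits. Once the second register is fixed, the first is uniform over a residue class modulo $r$. We select $2k=\Theta(n)$ *active* qubits above position $\ell$ and split them at random into halves $Y$ and $Z$. A product lemma and an imbalance estimate show that a small tree has rank far below $2^k$ across this split, however the other qubits are restricted.

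The new ingredient is a restriction under which the target has nearly full rank. We measure the lowest $\ell-k$ qubits in the Hadamard basis and the other inactive qubits in the standard basis. This turns the congruence modulo $r$ into the condition that $(u+v)\alpha$ lies in an interval of length about $2^{-k}$ modulo $1$. Here $u$ and $v$ are the numbers written on $Y$ and $Z$, and $\alpha=2^\ell/r$.

No arithmetic property of $r$ matters any longer. We only need the hash $u\mapsto u\alpha \bmod 1$ to have few collisions, since the restricted matrix is then close to a signed permutation matrix. This fails for an exponentially small fraction of periods, which is small enough for a union bound over the possible orders modulo $N$.

## 2 Preliminaries

### 2.1 Basic setup

We write $\log$ for the binary logarithm, $e(\theta)=e^{2\pi i\theta}$, and $\|\theta\|_{\mathbb T}$ for the distance from $\theta$ to the nearest integer. An *$\ell$-bit integer* lies in $[2^{\ell-1},2^\ell)$. The *fidelity* of unit vectors $\phi$ and $\Psi$ is $|\langle\phi,\Psi\rangle|^2$.

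We use two classical facts. An integer $t\ge1$ has $O_\varepsilon(t^\varepsilon)$ divisors for every $\varepsilon>0$, and $[P,2P]$ contains $\Omega(P/\log P)$ primes.

The qubit in position $i$ of the first register holds the binary digit $x_i$ of weight $2^i$. For $0\le a<r<2^n$, put

$$X_{r,a}=\{0\le x<2^n : x\equiv a \pmod r\},\qquad \psi_{r,a}=|X_{r,a}|^{-1/2}\sum_{x\in X_{r,a}}|x\rangle .$$

An *$r$-periodic state* is a unit vector $\sum_{a\in A} c_a\,\psi_{r,a}\otimes|w_a\rangle$, where $A$ is a set of residues and the $|w_a\rangle$ are distinct standard basis states of a second register. That register may be empty when $|A|=1$. Thus each $\psi_{r,a}$ is $r$-periodic, and so is $\Psi_{N,g}$ when $g$ has order $r$.

### 2.2 State trees

In a *state tree*, every node holds a unit vector on a set of qubits.

- A leaf holds a state of one qubit.
- A $\otimes$ node holds the tensor product of its children, whose qubit sets are disjoint.
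- A $+$ node holds a linear combination of its children, whose qubit sets are equal. The complex coefficients label the edges.

Fan-in is unbounded. The *size* is the number of leaves, and the *product-depth* is the largest number of $\otimes$ nodes on a path from the root. The *tree size* of a state is the least size of a tree whose root holds it. Aaronson allows only $|0\rangle$ and $|1\rangle$ at the leaves, so our lower bounds apply to his model.

Let $\kappa(T)$ be the largest modulus of the product of the coefficients along a root-to-leaf path of $T$. The tree is *orthogonal* if the children of every $+$ node are mutually orthogonal. In that case $\kappa(T)\le1$.

A *tree tensor network* of bond dimension $\chi$ has the qubits at the leaves of a tree of maximum degree $3$, in any arrangement. We only use that its state has Schmidt rank at most $\chi$ across every edge. Matrix product states are a special case.

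## 3 Lower bounds for trees computing periodic states

All our lower bounds come from the following statement.

**Theorem 2.** *There are constants $c,k_0>0$ such that for every integer $k\ge k_0$ there is a set $\mathcal G_k$ of positive integers with the following properties. For each $\ell\ge 9k$, only $O(2^{\ell-k/12})$ of the $\ell$-bit integers lie outside $\mathcal G_k$.*

*Moreover, let $r\in\mathcal G_k$ have $\ell\ge9k$ bits. Let $\Psi$ be an $r$-periodic state whose first register has $n\ge\ell+8k$ qubits, and let $\phi$ have fidelity $F$ with $\Psi$. If a tree $T$ of size $s$ computes $\phi$, then:*

1. *$s\ge F^3\,k^{c\log k}$;*
2. *$s\ge F^3\,2^{c\Delta k^{1/\Delta}}$, if $T$ has product-depth at most $\Delta\le\log k$;*
3. *$s\cdot\kappa(T)\ge F^{1/2}\,2^{ck}$.*

*Finally, every tree tensor network for $\phi$ has bond dimension at least $F\,2^{ck}$.*

Taking $k=\lfloor n^\delta/9\rfloor$ gives the conclusion that Aaronson derived from his conjecture, now for almost all periods.

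**Corollary 3.** *Fix $\delta>0$ and let $n^\delta\le\ell\le n-n^\delta$. For all but a $2^{-\Omega(n^\delta)}$ fraction of the $\ell$-bit integers $r$, and likewise of the $\ell$-bit primes, every $\psi_{r,a}$ has tree size $n^{\Omega(\log n)}$.*

Some restriction on $\ell$ is necessary. Expanding in characters or in basis states writes $\psi_{r,a}$ as a sum of $\min\{r,\lceil 2^n/r\rceil\}$ product states [1].

**Corollary 4 (Shor's states).** *Fix $\varepsilon\in(0,1)$, and let $N=pq$ for distinct random $b$-bit primes $p,q$. With probability $1-2^{-\Omega(b)}$, the lower bounds of Theorem 2 hold with $k=\lfloor\varepsilon b/9\rfloor$ for $\Psi=\Psi_{N,g}$, simultaneously for all $g$ of order at least $N^\varepsilon$.*

*Proof.* Such an order $r$ has $\ell$ bits with $\varepsilon b\le\ell\le2b$. Also $n\ge4b-4$. Hence $\ell\ge9k$ and $n\ge\ell+8k$ for large $b$, and it remains to ensure that $r\in\mathcal G_k$.

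Since $r$ divides $(p-1)(q-1)$, we can write $r=r_1r_2$ with $r_1\mid p-1$ and $r_2\mid q-1$. A given $r$ has $2^{o(b)}$ factorizations, and each is compatible with at most $2^{2b}/r$ pairs $(p,q)$. For each $\ell\ge 9k$, the sum of $1/r$ over the $\ell$-bit integers outside $\mathcal G_k$ is $O(2^{-k/12})$. So at most $2^{2b-k/12+o(b)}$ pairs fail, out of $\Omega(2^{2b}/b^2)$. ∎

The group $\mathbb Z_N^*$ is a product of two cyclic groups, so it has at most $r^2$ elements of order $r$. By the divisor bound, at most $N^{1/2+o(1)}$ bases have order below $N^{1/4}$. Corollary 4 with $\varepsilon=1/4$ therefore gives Theorem 1 and the first two items of the abstract. (For $\log k<\Delta\le\log n$, the small-depth bound follows from item 1 of Theorem 2.)

## 4 Proof of Theorem 2

Let $I=\{0,\dots,2k-1\}$. The *active* qubits are those in positions $\ell+4i$ for $i\in I$, and we identify them with $I$. All other qubits of both registers are *inactive*. Throughout, $k$ is sufficiently large.

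### Step 1 – The product lemma

Consider a tensor product of unit vectors on disjoint sets of qubits, whose factors contain $m_1,\dots,m_t$ active qubits. Its *weight* is $\sum_j\ln(1+m_j)$.

**Lemma 5.** *Let $T$ be a tree of size $s$ and product-depth at most $\Delta$ on the qubits of $\Psi$. Its state is a linear combination of at most $s$ tensor products, with coefficients of modulus at most $\kappa(T)$. In each product, every factor has at most $k$ active qubits, and the weight is at least*

$$W=\max\Big\{\ (\ln 2)\,\Delta\big((2k)^{1/\Delta}-1\big),\ \ \tfrac12\ln^2(2k)\ \Big\}.$$

*Proof.* At each $\otimes$ node, choose a child with the most active qubits and call it the *main* child. Call the others *side* children. A *main path* goes from the root to a leaf and takes the main child at every $\otimes$ node. There are at most $s$ main paths.

By distributivity, the root holds $\sum_\pi c_\pi\phi_\pi$, summed over main paths. Here $c_\pi$ is the product of the coefficients on $\pi$, and $\phi_\pi$ is the tensor product of the final leaf and all side children along $\pi$.

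Fix $\pi$, and suppose it has $D\le\Delta$ product nodes. Let $n_0=2k$, and let $n_i$ be the number of active qubits in the main child of the $i$th product node. Every $n_i$ is positive, so $n_D=1$.

The side children of the $i$th product node have $n_{i-1}-n_i$ active qubits in total. Each has at most $n_i$ of them, and hence at most $n_{i-1}/2\le k$. By concavity, $\ln(1+y)\ge y\ln(1+n_i)/n_i$ for $0\le y\le n_i$. So the weight of $\phi_\pi$ is at least

$$\sum_{i=1}^{D}(n_{i-1}-n_i)\,\frac{\ln(1+n_i)}{n_i}. \tag{1}$$

The sum (1) is at least $(\ln2)\sum_i(n_{i-1}/n_i-1)$, and the ratios multiply to $2k$. Padding with ones to get $\Delta$ ratios and applying the AM–GM inequality gives the first bound.

Since $\ln(1+y)/y$ is decreasing, (1) is also at least $\int_1^{2k}\frac{\ln(1+y)}{y}\,dy\ge\frac12\ln^2(2k)$. ∎

### Step 2 – Rank measure and the hard periods

Let $Y\subseteq I$ and $Z=I\setminus Y$. A *restriction* contracts each inactive qubit with some single-qubit vector. It turns a vector $\phi$ into a $2^{|Y|}\times2^{|Z|}$ matrix. Let $\mathrm{rk}_Y(\phi)$ be the largest rank of this matrix over all restrictions.

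This measure is subadditive. It is also at most the Schmidt rank of $\phi$ across any cut of the qubits that separates $Y$ from $Z$.

We next define the hard periods. Put $h=\lfloor k/1000\rfloor$ and

$$U_Y=\Big\{\sum_{i\in Y}y_i16^i : y_i\in\{0,1\}\Big\}.$$

**Definition 6.** A $k$-subset $Y\subseteq I$ is *spread* for a real number $\alpha$ if at most $8\cdot2^k$ pairs $(u,u')\in U_Y^2$ satisfy $\|(u-u')\alpha\|_{\mathbb T}\le2^{1-k}$. The number $\alpha$ is *good* if both of the following hold.

- **(G1)** At least $3/4$ of the $k$-subsets of $I$ are spread.
- **(G2)** For every integer $1\le\xi\le2^h$, at most $k/2$ indices $i\in I$ satisfy $\|\xi16^i\alpha\|_{\mathbb T}<1/32$.

An $\ell$-bit integer $r$ belongs to $\mathcal G_k$ if $\alpha=2^\ell/r$ is good.

**Lemma 7.** *If $\ell\ge9k$, then only $O(2^{\ell-k/12})$ of the $\ell$-bit integers lie outside $\mathcal G_k$.*

**Lemma 8.** *Let $r$ and $\Psi$ be as in Theorem 2, and let $\alpha=2^\ell/r$. Let $\phi$ be a unit vector that has fidelity $F$ with $\Psi$.*

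1. *If $Y$ and $Z$ are both spread $k$-subsets, then $\mathrm{rk}_Y(\phi)\ge(F/49)^3\,2^k$.*
2. *If $|Y|,|Z|\ge2k/3$, then $\mathrm{rk}_Y(\phi)\ge F\,2^h/324$.*
3. *If $\phi$ is a tensor product of weight at least $W$ and $Y$ is a uniformly random $k$-subset, then $\mathbf E[\mathrm{rk}_Y(\phi)]\le2\sqrt k\,2^ke^{-c_0W}$. Here $c_0>0$ is an absolute constant.*

*Proof of Theorem 2 assuming Lemmas 7 and 8.* The density claim is Lemma 7. Write $\phi=\sum_\pi c_\pi\phi_\pi$ as in Lemma 5, and choose a uniformly random $k$-subset $Y$.

By (G1), both $Y$ and $Z$ are spread with probability at least $1/2$. Parts 1 and 3 of Lemma 8, together with subadditivity, give

$$\tfrac12(F/49)^3\,2^k\ \le\ \mathbf E[\mathrm{rk}_Y(\phi)]\ \le\ 2s\sqrt k\,2^ke^{-c_0W}.$$

As $W\ge\frac12\ln^2(2k)$, this yields $s\ge F^3e^{c_0W/2}$ for large $k$. Item 1 follows. If $\Delta\le\log k$, then $(2k)^{1/\Delta}\ge2$, so $W=\Omega(\Delta k^{1/\Delta})$. This gives item 2.

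For item 3, split the factors of $\phi_\pi$ into two groups with at least $2k/3$ active qubits each. If some factor has at least $2k/3$ active qubits, take it alone, since it has at most $k$. Otherwise add factors to one group until it reaches $2k/3$.

For the resulting $Y$ we have $\mathrm{rk}_Y(\phi_\pi)=1$, so Part 2 gives $|\langle\phi_\pi,\Psi\rangle|\le18\cdot2^{-h/2}$. Summing over $\pi$, we get $F^{1/2}\le18\,s\,\kappa(T)\,2^{-h/2}$.

Finally, a tree of maximum degree $3$ has an edge with at least a third of the active leaves on each side. Part 2 applied to that edge bounds the bond dimension. ∎

### 4.1 Proof of Lemma 8

For Parts 1 and 2 we may assume $F>0$, and we first remove the second register. Write $\phi=\sum_w\phi_w\otimes|w\rangle$. Then

$$F^{1/2}\le\sum_a|c_a|\,|\langle\phi_{w_a},\psi_{r,a}\rangle|\qquad\text{and}\qquad\sum_a|c_a|\,\|\phi_{w_a}\|\le1 .$$

So for some $a$, the normalization of $\phi_{w_a}$ has fidelity at least $F$ with $\psi_{r,a}$. Its measure $\mathrm{rk}_Y$ is at most that of $\phi$. We may therefore assume that $\Psi=\psi_{r,a}$, and we write $X=X_{r,a}$.

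Since $r\le2^\ell\le2r$, each setting of the top $n-\ell$ digits extends to one or two elements of $X$. In particular, $|X|\ge2^{n-\ell}$.

Fix an integer $1\le j\le\ell$. For $x\in X$, define

$$u_Y(x)=\sum_{i\in Y}x_{\ell+4i}16^i,\qquad d_Y(x)=\#\big\{u'\in U_Y:\ \|(u_Y(x)-u')\alpha\|_{\mathbb T}\le2^{1-j}\big\},$$

and define $d_Z(x)$ in the same way.

**Claim 9.** *Let $X'\subseteq X$ be such that $d_Y(x)\le D_Y$ and $d_Z(x)\le D_Z$ for all $x\in X'$. Put $\psi'=|X|^{-1/2}\sum_{x\in X'}|x\rangle$. Then*

$$|\langle\phi,\psi'\rangle|^2\le \mathrm{rk}_Y(\phi)\,D_YD_Z\,2^{j-2k}.$$

We use the claim for Parts 1 and 2 and prove it afterwards.

#### Part 1: Spread halves force nearly full rank

Take $j=k$ and put $\rho=\mathrm{rk}_Y(\phi)$. For uniform $x\in X$, the number $u_Y(x)$ takes each value with probability at most $2\cdot2^{-k}$. As $Y$ is spread, $\mathbf E[d_Y(x)]\le16$. Likewise $\mathbf E[d_Z(x)]\le16$.

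Let $D=(2^k/\rho)^{1/3}$, and let $X'$ consist of the $x\in X$ with $d_Y(x),d_Z(x)\le D$. Markov's inequality gives $\|\psi_{r,a}-\psi'\|^2\le32/D$. By Claim 9,

$$F^{1/2}\le D\sqrt{\rho/2^k}+\sqrt{32/D}=(1+\sqrt{32})\,D^{-1/2}\le7D^{-1/2}.$$

Hence $\rho/2^k=D^{-3}\ge(F/49)^3$. ∎

#### Part 2: Every roughly balanced split has large rank

Take $j=h$, and let $u$ be uniform in $U_Y$. For $1\le|\xi|\le2^h$, condition (G2) leaves at least $2k/3-k/2=k/6$ indices $i\in Y$ with $\|\xi16^i\alpha\|_{\mathbb T}\ge1/32$. Therefore

$$\big|\mathbf E[e(\xi u\alpha)]\big|=\prod_{i\in Y}|\cos(\pi\xi16^i\alpha)|\le\cos(\pi/32)^{k/6}\le2^{-h}.$$

Let $H=2^{h-2}$. The Fejér kernel $K(\theta)=\sum_{|\xi|<H}(1-|\xi|/H)\,e(\xi\theta)$ is nonnegative. It is at least $4H/\pi^2\ge H/3$ when $\|\theta\|_{\mathbb T}\le1/(2H)=2^{1-h}$. So for every real $\beta$,

$$\Pr\big[\|u\alpha-\beta\|_{\mathbb T}\le2^{1-h}\big]\le\frac3H\,\mathbf E[K(u\alpha-\beta)]\le\frac3H\,(1+2H\cdot 2^{-h})=18\cdot2^{-h}.$$

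Thus $d_Y(x)\le18\cdot2^{|Y|-h}$ for every $x\in X$, and similarly for $Z$. Claim 9 with $X'=X$ gives $F\le324\cdot2^{-h}\,\mathrm{rk}_Y(\phi)$. ∎

*Proof of Claim 9.* Let $L$ be the set of the lowest $\ell-j$ positions. We make two observations.

First, two elements of $X$ that agree outside $L$ are equal. Indeed, they are congruent modulo $r$ and differ by less than $2^{\ell-j}\le r$.

Second, suppose that $x,x'\in X$ agree outside $L\cup Y$. Then

$$x-x'=2^\ell\big(u_Y(x)-u_Y(x')\big)+z\qquad\text{with } |z|<2^{\ell-j}.$$

Dividing by $r\ge2^{\ell-1}$ gives $\|(u_Y(x)-u_Y(x'))\alpha\|_{\mathbb T}\le2^{1-j}$. By the first observation, $x'$ is determined by $x$ and $u_Y(x')$. So a given $x$ has at most $d_Y(x)$ such partners $x'$, counting itself. The same holds for $Z$.

Now use the Hadamard basis on $L$ and the standard basis on the other inactive qubits. This gives an orthonormal product basis with $2^{n-2k}$ elements $o$. Write

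$$\phi=\sum_o o\otimes\Phi_o,\qquad\psi'=\sum_o o\otimes M_o,$$

and view $\Phi_o$ and $M_o$ as matrices with rows indexed by the digits in $Y$ and columns by the digits in $Z$. Each $\Phi_o$ is a restriction of $\phi$, so its rank is at most $\rho=\mathrm{rk}_Y(\phi)$.

By the first observation, each nonzero entry of $M_o$ comes from a single $x\in X'$. Its squared modulus is $2^{-(\ell-j)}/|X|\le2^{j-n}$. By the second observation, $M_o$ has at most $D_Y$ nonzero entries in each column and at most $D_Z$ in each row.

The squared operator norm of a matrix is at most its largest absolute row sum times its largest absolute column sum. Hence $\|M_o\|_{\rm op}^2\le D_YD_Z2^{j-n}$. The trace norm of $\Phi_o$ is at most $\sqrt\rho$ times its Frobenius norm. Using Cauchy–Schwarz in the last step, we obtain

$$|\langle\phi,\psi'\rangle|\le\sum_o\sqrt\rho\,\|\Phi_o\|_{\rm Fr}\,\|M_o\|_{\rm op}\le\sqrt{\rho\,D_YD_Z\,2^{j-n}}\cdot2^{(n-2k)/2}.\qquad∎$$

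#### Part 3: Products of large weight have low rank

Suppose that the $i$th factor has $m_i$ active qubits, and let $S_i$ be the number of these in $Y$ minus the number in $Z$. After any restriction, $\phi$ is a Kronecker product of matrices, and the $i$th has rank at most $2^{(m_i-|S_i|)/2}$. So

$$\mathrm{rk}_Y(\phi)\le2^k\prod_i2^{-|S_i|/2}. \tag{2}$$

First let $Y$ contain each active qubit independently with probability $1/2$. Then the $S_i$ are independent, and $S_i$ is a sum of $m_i$ random signs.

For a sum $S$ of $m\ge1$ random signs, put $\beta(m)=\mathbf E[2^{-|S|/2}]$. Clearly $\beta(m)<1$. Also $\beta(m)\le6/\sqrt m$, because $S$ takes each value with probability at most $1/\sqrt m$ and $\sum_{t\in\mathbb Z}2^{-|t|/2}<6$. Hence there is $c_0>0$ with $\beta(m)\le(1+m)^{-c_0}$ for all $m\ge1$.

The product in (2) therefore has expectation at most $e^{-c_0W}$. The event $|Y|=k$ has probability at least $1/(2\sqrt k)$, so conditioning on it increases this expectation by a factor of at most $2\sqrt k$. ∎

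### 4.2 Proof of Lemma 7

Let $B\subseteq[1,2]$ be the set of points within distance $2^{-9k}$ of a number that is not good. We show that $B$ has measure $O(2^{-k/12})$.

This suffices for the following reason. Divide $[1,2]$ into intervals of length $2^{-9k}$. An interval that contains a number that is not good lies inside $B$, so there are $O(2^{9k-k/12})$ such intervals. The numbers $2^\ell/r$, for $\ell$-bit $r$, are at least $2^{-\ell}$ apart. So each interval contains at most $2^{\ell-9k+1}$ of them.

Below, $\theta$ is uniform in $[1,2]$.

**Failure of (G1).** Fix a $k$-subset $Y$, and let $\nu(d)$ be the number of pairs in $U_Y^2$ with $u-u'=d$. All these differences satisfy $|d|<2^{8k}$. An integer has at most one base-$16$ expansion with digits in $\{-1,0,1\}$. Consequently

$$\sum_d\nu(d)^2=(1+4+1)^k=6^k .$$

Put $\sigma=3\cdot2^{-k}$ and

$$C_Y(\theta)=\sum_{d\ne0}\nu(d)\,\mathbf 1\big[\|d\theta\|_{\mathbb T}\le\sigma\big].$$

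If $Y$ is not spread for some $\alpha$ with $|\alpha-\theta|\le2^{-9k}$, then $C_Y(\theta)>7\cdot2^k$. On the other hand, $\mathbf E[C_Y]\le2\sigma\cdot4^k=6\cdot2^k$.

The indicator of $\|\cdot\|_{\mathbb T}\le\sigma$ has Fourier coefficients $f_m$ with $|f_m|\le\min\{2\sigma,1/|m|\}$ for $m\neq0$. For $t\ne0$, the $t$th Fourier coefficient of $C_Y$ is $\sum_{dm=t}\nu(d)f_m$.

Let $\varepsilon=1/45$. The last sum has $O(|t|^\varepsilon)$ terms. By Parseval's identity and Cauchy–Schwarz,

$$\mathrm{Var}(C_Y)\le O(1)\sum_{d\ne0}\nu(d)^2|d|^\varepsilon\sum_{m\ne0}|m|^\varepsilon|f_m|^2=O\big(6^k\,2^{8\varepsilon k}\,\sigma^{1-\varepsilon}\big)=O\big(3^k2^{k/5}\big).$$

Chebyshev's inequality now gives

$$\Pr[C_Y>7\cdot2^k]=O\big((3/4)^k2^{k/5}\big)=O(2^{-k/5}).$$

By Markov's inequality, the probability that this event occurs for more than a quarter of all $Y$ is also $O(2^{-k/5})$.

**Failure of (G2).** Suppose that $\alpha$ violates (G2) at $\xi$ and that $|\alpha-\theta|\le2^{-9k}$. Then $|\xi16^i(\alpha-\theta)|\le1/32$ for all $i\in I$. So more than $k/2$ of the first $2k$ hexadecimal digits of the fractional part of $\xi\theta$ equal $0$ or $15$.

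For fixed $\xi$, these digits are independent and uniform, and the expected count is $k/4$. By Hoeffding's inequality the event has probability at most $e^{-k/16}$. A union bound over $\xi$ gives $2^he^{-k/16}\le2^{-k/12}$. ∎

## 5 Proof of the subset-sum conjecture

Taking $\eta=1/4$ below gives Aaronson's conjecture with $\gamma=1/2$ and $\delta=1/20$. The notation in this section is independent of Section 4.

**Theorem 10.** *Fix $\eta\in(0,1)$. Let $k=\lfloor n^{1/20}\rfloor$ and $P=\eta^22^k/12$. All but an $o(1)$ fraction of the primes $p\in[P,2P]$ have the following property. With probability at least $1-\eta$, the subset sums of a random $k$-subset of $\{2^0,\dots,2^{n-1}\}$ cover at least $(1-\eta)p$ residues modulo $p$.*

Put $J=\lceil2k/\log n\rceil$ and

$$\mu(\xi)=\frac1n\sum_{i=0}^{n-1}\cos(2\pi\xi2^i/p).$$

**Claim 11.** *All but an $o(1)$ fraction of the primes $p\in[P,2P]$ satisfy both*

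- *(a) $\sum_{\xi \bmod p}\mu(\xi)^{2J}\le n^2$, and*
- *(b) $\mu(\xi)\le0.99$ for all $\xi\not\equiv0 \pmod p$.*

*Proof of Theorem 10 assuming Claim 11.* Fix such a prime. Draw exponents $i_1,\dots,i_k$ independently and uniformly. They are distinct with probability $1-o(1)$.

Let $Q$ be the probability that two independent random subset sums agree modulo $p$. At least $1/Q$ residues are covered. By Parseval's identity,

$$pQ-1=\sum_{\xi\ne0}\prod_{t=1}^k\cos^2(\pi\xi2^{i_t}/p)\ge0,\qquad\text{so}\qquad\mathbf E[pQ-1]=\sum_{\xi\ne0}\Big(\frac{1+\mu(\xi)}2\Big)^k .$$

We split the last sum into three ranges.

- The terms with $\mu\le1/k$ contribute at most $e\,p\,2^{-k}\le e\eta^2/6$.
- By (a), at most $n^2k^{2J}\le n^32^{k/5}$ terms have $1/k<\mu\le1/2$. Each is at most $(3/4)^k$, so they contribute $o(1)$.
- By (a), at most $n^24^J=2^{o(k)}$ terms have $\mu>1/2$. By (b), each is at most $0.995^k$, so they contribute $o(1)$.

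For large $n$ the total is at most $\eta^2/2$. So $pQ\le1+\eta$ with probability at least $1-\eta/2$. Conditioning on distinct exponents leaves probability at least $1-\eta$. ∎

*Proof of Claim 11.* For (a), let $\Lambda$ be a sum of $2J$ independent terms $\pm2^i$, with uniform signs and uniform exponents $0\le i<n$. Then $\sum_\xi\mu(\xi)^{2J}=p\Pr[p\mid\Lambda]$.

We first bound $\Pr[\Lambda=0]$. Let $w$ be the least integer with $2^w>2J$. Form a graph on the terms by joining two of them when their exponents differ by less than $w$.

Suppose that a term $\pm2^i$ is isolated. Its sum with the smaller terms has modulus strictly between $0$ and $2^{i+1}$, while the larger terms are multiples of $2^{i+w}$. So $\Lambda\ne0$. Therefore $\Lambda=0$ forces the graph to have no isolated vertex, and hence to contain a forest with $J$ edges. There are at most $(2J)^{2J}$ such forests, and each is present with probability at most $(2w/n)^J$. For large $n$ this gives

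$$\Pr[\Lambda=0]\le(8wJ^2/n)^J\le n^{-J/2}\le2^{-k}.$$

A nonzero $\Lambda$ has $O(n/k)$ prime factors in $[P,2P]$, and this interval contains $\Omega(P/k)$ primes. So the average of $p\Pr[p\mid\Lambda]$ over these primes is $O(n)$. Markov's inequality gives (a).

For (b), call $i$ a *change* if the binary digits $i+1$ and $i+2$ of $\xi/p$ differ. At a change, $\cos(2\pi\xi2^i/p)\le0$. So $\mu(\xi)>0.99$ implies that there are fewer than $n/100$ changes among the indices $i<n$. Some block of $2k$ consecutive indices then contains at most $k/25$ changes.

Multiplying $\xi$ by a power of $2$ modulo $p$, we obtain a fraction $\xi'/p\in(0,1)$ whose first $2k+1$ digits have at most $k/25$ changes. For large $k$ there are at most $2^{0.3k}$ such digit strings. Fractions in $(0,1)$ with distinct prime denominators in $[P,2P]$ differ by at least $1/(4P^2)>2^{-2k}$, so they give distinct strings. Hence at most $2^{0.3k}$ of the $\Omega(2^k/k)$ primes violate (b). ∎
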